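\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathsf A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\s}{\mathrm s}
\let\Re\undefined
\let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

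\title{Asymptotic speed for Jacobi matrices on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an ergodic Jacobi matrix on a unimodular random tree, we prove that the asymptotic speed operator exists almost surely. It vanishes on the singular subspace. On the absolutely continuous subspace it is an explicit nonrandom function of the energy, which is positive whenever the mean degree exceeds two. This gives strong ballistic transport, with no averaging over time or disorder, throughout the absolutely continuous spectrum of the Anderson model on the Bethe lattice, for every single-site distribution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T$ be a locally finite tree with root $o$. A Jacobi matrix on $T$ is an operator
\[
(H\psi)(x)=\sum_{x'\sim x}a_{xx'}\psi(x')+V(x)\psi(x)
\]
on $\ell^2(T)$, where $0<a_{xx'}=a_{x'x}\le 1$ and $V(x)\in\R$. No bound is imposed on $V$. We assume that $H$ is essentially self-adjoint on finitely supported functions, which is automatic when the degrees are bounded. Our subject is the rate at which the solutions $\psi(t)=U_t\psi$, $U_t:=e^{-itH}$, of
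\[
i\partial_t\psi=H\psi
\]
move away from the root. It is measured by the operator $X$ of multiplication by $|x|:=\mathrm{dist}(o,x)$.

The marked tree $(T,a,V)$ and its root will be random. An object attached to it is called \emph{covariant} if it is measurable, does not depend on the position of the root, and is respected by isomorphisms. Throughout, we assume that $\E\deg o<\infty$ and that the law is \emph{unimodular} and \emph{ergodic} \cite{AL}. The first of these terms means that
\begin{equation}\label{mtp}
\E\sum_x F(o,x)=\E\sum_x F(x,o)
\end{equation}
for every covariant $F\ge0$. The second means that events which do not depend on the root have probability $0$ or $1$.

The main example is the Anderson model on the Bethe lattice: $T$ is regular of degree $K+1\ge3$, $a\equiv1$, and the $V(x)$ are independent and identically distributed. Other examples are periodic Jacobi matrices on universal covers of finite graphs, infinite percolation clusters of the Bethe lattice, and the adjacency operator of a supercritical Poisson Galton--Watson tree conditioned to survive (see \cite{BLS} for self-adjointness). The Anderson model has absolutely continuous spectrum at weak disorder \cite{Kl98}; see \cite{ASW,AW13,FHS,JL} for other proofs and extensions, and \cite{AB} for Galton--Watson trees.

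It is natural to expect that absolutely continuous states travel at a definite speed. The precise form of this property, known as \emph{strong ballistic transport} \cite{DMY}, is that
\begin{equation}\label{sbt}
\lim_{t\to\infty}t^{-1}U_t^*XU_t\psi\quad\text{exists and is not zero.}
\end{equation}
For the Anderson model on the Bethe lattice, ballistic lower bounds are known after averaging over time and disorder \cite{AW12,Kl96}. To our knowledge, \eqref{sbt} has remained open for every nonconstant distribution, however weak the disorder. We prove it here and compute the limit.

Let $G_z=(H-z)^{-1}$ have matrix elements $G(x,w;z)$. For an edge $e=\{x,x'\}$, let $\Gamma_{x\to x'}(z)$ be the diagonal Green function at $x'$ of the restriction of $H$ to the component of $x'$ in $T\setminus e$. The transmission probability of $e$ is
\begin{equation}\label{trans}
\cT_e(E):=\frac{4a_e^2\,\Im\Gamma_{x\to x'}\,\Im\Gamma_{x'\to x}}{|1-a_e^2\,\Gamma_{x\to x'}\Gamma_{x'\to x}|^2}\bigg|_{z=E+i0}\in[0,1].
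\end{equation}
Put $\bar\rho(E):=\pi^{-1}\E\Im G(o,o;E+i0)$ and $\Sigma:=\{E:\bar\rho(E)>0\}$. We define the nonrandom function
\begin{equation}\label{speed}
v(E):=\frac{1}{2\pi\bar\rho(E)}\;\E\sum_{e\ni o}\cT_e(E),\qquad E\in\Sigma,
\end{equation}
and set $v=0$ off $\Sigma$. Let $P_\ac$ and $P_\s$ project onto the absolutely continuous and singular subspaces of $H$.

\begin{theorem}\label{main}
Let $Q:=v(H)P_\ac$. Almost surely, for all $\psi\in\ell^2(T)$ and all bounded continuous $g$,
\begin{equation}\label{limit}
\lim_{t\to\pm\infty}U_t^*\,g(X/|t|)\,U_t\psi=g(Q)\psi .
\end{equation}
If $\E\deg o>2$, then $v>0$ almost everywhere on $\Sigma$, and almost surely $\ker Q=\Ran P_\s$.
\end{theorem}

Complex conjugation exchanges the two signs in \eqref{limit}, so only $t\to+\infty$ has to be treated.

The proof adapts the scheme by which Denisov and Young \cite{DY} construct wave operators for half-line Jacobi matrices. They cut a state into wave packets on short spectral intervals and freeze a slowly varying coefficient on each packet. A bound on localized norms then shows that the exceptional energies carry little mass, so that almost everywhere convergence of the coefficient, with no rate, suffices \cite[\S4.2]{DY}. For us the coefficient comes from an identity special to trees. The radial current $i[H,X]$ depends on the root, so ergodic theorems do not apply to it. On the vector $G_z\delta_o$, however, it agrees with a covariant operator $Z(z)$, and this is the operator we freeze. The exceptional energies now vary from vertex to vertex. We therefore choose packets at each vertex by a stopping time, and estimate their total mass by a maximal ergodic inequality, where \cite{DY} uses orthonormality of polynomials.

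For context, strong ballistic transport is known for periodic operators in Euclidean settings \cite{AK,DLY} and for classes of almost periodic operators; see \cite{GK} and the survey \cite{DMY}. The survey also asks when time-averaged ballistic transport implies the strong form. Simon \cite{Si} showed that pure point spectrum excludes ballistic motion. In the setting of Theorem~\ref{main} this holds for the whole singular subspace. Formula \eqref{speed} is a Landauer current divided by a density of states. On $\Z$ with $\cT_e=1$, it reduces to the expression $1/(\pi\bar\rho)$ that appears in \cite{GK}. Its classical counterpart is the speed formula of Lyons, Pemantle and Peres \cite{LPP} for random walk on Galton--Watson trees.

The closest earlier results concern averaged transport on trees. Klein \cite{Kl96} proved that, at weak disorder, the mean square displacement averaged over time and disorder has order $t^2$. Klein and Sadel \cite{KS} extended this to the Bethe strip. Aizenman and Warzel \cite{AW12} obtained an averaged ballistic lower bound throughout the absolutely continuous spectrum, under regularity and moment assumptions on the potential. Boutet de Monvel and Sabri \cite{BS} proved ballistic transport in the mean on universal covers. Theorem~\ref{main} removes the averages and the assumptions on the distribution, and replaces the lower bounds by a limit. It gives no rate of convergence.

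\begin{corollary}\label{cor}
For the Anderson model on the Bethe lattice, with any single-site distribution on $\R$, the following holds almost surely. For every $\psi\in D(X)$,
\[
\lim_{t\to\infty}t^{-1}U_t^*XU_t\psi=v(H)P_\ac\psi,
\]
and the limit is nonzero if and only if $P_\ac\psi\ne0$. For every finitely supported $\psi$ and every $p>0$,
\[
\lim_{t\to\infty}t^{-p}\sum_x|x|^p|U_t\psi(x)|^2=\langle\psi,v(H)^pP_\ac\psi\rangle .
\]
With $\Gamma_1,\Gamma_2$ independent copies of $\Gamma_{x\to x'}(E+i0)$, the speed on $\Sigma$ is
\[
v(E)=2(K+1)\,\frac{\E\big[\Im\Gamma_1\Im\Gamma_2\,|1-\Gamma_1\Gamma_2|^{-2}\big]}{\E\Im\big[\Gamma_1(1-\Gamma_1\Gamma_2)^{-1}\big]} .
\]
\end{corollary}

For $V=0$ this is the free group velocity $\sqrt{4K-E^2}$.

Section~\ref{sec2} treats time averages of covariant operators and identifies their limits in Theorem~\ref{erg}. It also states the bound on exceptional wave packets. Section~\ref{sec3} proves Theorem~\ref{main} and Corollary~\ref{cor}. Appendix~\ref{app1} contains the localized estimate behind the wave packet bound, and Appendix~\ref{app2} deals with vertices of large degree.

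\medskip
\textbf{Notation}
\begin{itemize}
\item Inner products are antilinear in the first argument. Functions on $T$ act by multiplication. A $2\times2$ matrix indexed by the endpoints of an edge is regarded as an operator on $\ell^2(T)$.
\item We write $z=E+iy$ with $y>0$. $G_e$ is the $2\times2$ block of $G_z$ on the edge $e$, and $\gamma_{x\to x'}=\Im\Gamma_{x\to x'}$.
\item $\rho(x,w;E)=\pi^{-1}\Im G(x,w;E+i0)$, and $\rho_e$ is the corresponding block.
\item The symbol $\bullet$ stands for $\ac$ or $\s$, and $\mu_\bullet$ is the spectral measure of $P_\bullet\delta_o$.
\item $u=G_z\delta_o$, $u_\bullet=P_\bullet u$, and $h_\bullet(z)=y\|u_\bullet\|^2$. Thus $h_\bullet/\pi$ is the Poisson integral of $\mu_\bullet$. With $\delta_x$ in place of $\delta_o$, we write $h_{\bullet,x}$.
\item $\A_t(B)=t^{-1}\int_0^tU_s^*BU_s\,ds$ for $t\neq0$.
\item Constants implicit in $\lesssim$ are absolute, and those in $\lesssim_d$ depend only on $d$.
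\end{itemize}

\section{Preliminary ergodic results}\label{sec2}

We start with standard facts. For bounded $B$, Plancherel's theorem gives
\begin{equation}\label{pars}
2y\int_0^\infty e^{-2ys}\|BU_s\psi\|^2ds=\frac y\pi\int_\R\|BG_{E+iy}\psi\|^2dE .
\end{equation}
For an edge $e=\{x,x'\}$, Schur complements give
\begin{equation}\label{block}
G_e^{-1}=\begin{pmatrix}1/\Gamma_{x'\to x}&a_e\\a_e&1/\Gamma_{x\to x'}\end{pmatrix}
\end{equation}
and
\begin{equation}\label{rec}
\begin{split}
-1/G(x,x)&=z-V(x)+\sum_{w\sim x}a_{xw}^2\Gamma_{x\to w},\\
-1/\Gamma_{x'\to x}&=z-V(x)+\sum_{w\sim x,\,w\ne x'}a_{xw}^2\Gamma_{x\to w}.
\end{split}
\end{equation}
The functions $\Gamma_{x\to x'}$ and $G(x,x)$ are Herglotz, and $G(x,x')=-a_e\Gamma_{x\to x'}G(x,x)$. All of them therefore have finite nonzero nontangential limits at almost every $E$. At such $E$ we have $\pi\rho_e=-G_e\Im(G_e^{-1})G_e^*$, and \eqref{block} yields
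\begin{equation}\label{det}
\cT_e=4\pi^2a_e^2\det\rho_e,
\end{equation}
\begin{equation}\label{pos}
\rho(x,x)>0\iff\gamma_{x\to x'}+\gamma_{x'\to x}>0\iff\rho(x',x')>0 .
\end{equation}
By \eqref{pos}, Fubini's theorem and ergodicity, for almost every $E\in\Sigma$ we have almost surely $\rho(x,x;E)>0$ for all $x$.

Two consequences of unimodularity will be used. First, a property that holds almost surely at the root holds almost surely at every vertex \cite[Lemma 2.3]{AL}; we call this the \emph{root principle}. Second, the essentially bounded covariant operators form a von Neumann algebra $\cM$, with faithful normal tracial state
\[
\tau(B)=\E\langle\delta_o,B\delta_o\rangle
\]
\cite[\S5]{AL}. It contains $P_\ac$ and all bounded Borel functions of $H$.

We also need Yeadon's maximal inequality \cite{Ye}; see also \cite{JX}. It states that if $\alpha$ is a trace preserving automorphism of $\cM$, $Y\in L^1(\cM,\tau)$ is nonnegative and $\lambda>0$, then there is a projection $p\in\cM$ with
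\begin{equation}\label{yeadon}
\tau(1-p)\lesssim\frac{\tau(Y)}\lambda,\qquad p\Big(\sum_{k=0}^{n-1}\alpha^k(Y)\Big)p\le n\lambda\quad\text{for all }n\in\N .
\end{equation}

\begin{lemma}\label{max}
Let $N_1,N_2,\ldots\in\cM$ be nonnegative with $\eta:=\sum_j\tau(N_j)<\infty$, and put $N[\phi]:=\sum_j\langle\phi,N_j\phi\rangle$. There is a random vector $\phi$ such that $\E\|\phi-\delta_o\|^2\lesssim\sqrt\eta$ and, almost surely, for all $t\ge1$ and $0<y\le1$,
\[
N[\phi]+\frac1t\int_0^tN[U_s\phi]\,ds+\frac y\pi\int_\R N[G_{E+iy}\phi]\,dE\lesssim\sqrt\eta .
\]
\end{lemma}

\begin{proof}
We may assume $\eta>0$. Apply \eqref{yeadon} with $\alpha(B)=U_1^*BU_1$, $Y=\sum_j(N_j+\A_1(N_j))$ and $\lambda=\sqrt\eta$, and set $\phi=p\delta_o$. Then $\E\|\phi-\delta_o\|^2=\tau(1-p)\lesssim\sqrt\eta$.

The operator inequalities in \eqref{yeadon} hold also for the partial sums of $Y$. These are countably many inequalities in $\cM$, so almost surely they all hold. Hence $N[\phi]\le\lambda$ and $\int_0^tN[U_s\phi]\,ds\le(t+1)\lambda$ for all $t\ge0$. By \eqref{pars} and integration by parts, the third term is at most $(1+2y)\lambda$.
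\end{proof}

The next lemma is a form of Lance's ergodic theorem \cite{La}. We include the short deduction.

\begin{lemma}\label{lance}
For each $B\in\cM$ there is $B_\infty\in\cM$, commuting with all $U_s$, such that almost surely $\A_t(B)\to B_\infty$ strongly, both as $t\to+\infty$ and as $t\to-\infty$. If $B'\in\cM$ commutes with all $U_s$, then $\tau(B_\infty B')=\tau(BB')$.
\end{lemma}

\begin{proof}
Conjugation by $U_s$ is a strongly continuous unitary group on $L^2(\cM,\tau)$. By von Neumann's theorem, as $t\to\pm\infty$ the averages $\A_t(B)$ converge in that space to the orthogonal projection $B_\infty$ of $B$ onto the invariant vectors. Since $\|\A_t(B)\|\le\|B\|$, we have $B_\infty\in\cM$. The trace identity follows.

For $r>0$ put $D=\A_r(B)-B_\infty$. Then $\|D\|\le2\|B\|$, and $\A_t(B)-B_\infty-\A_t(D)\to0$ in norm as $t\to\infty$. Apply Lemma~\ref{max} to $D^*D$. Since $\|\A_t(D)\phi\|^2\le t^{-1}\int_0^t\|DU_s\phi\|^2ds$, we get
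\[
\E\limsup_{t\to\infty}\|(\A_t(B)-B_\infty)\delta_o\|^2\lesssim(1+\|B\|^2)\,\tau(D^*D)^{1/2}.
\]
The right side tends to zero as $r\to\infty$. The root principle gives convergence on every $\delta_x$, hence strong convergence. For $t\to-\infty$, replace $H$ by $-H$.
\end{proof}

We shall also have to discard pairs of a vertex and a complex energy. Fix $R\in\N$ and $\Lambda=[-R,R)$. Below, $I$ and $J$ denote half-open dyadic subintervals of $\Lambda$ of length at most one. If $I$ has center $c_I$, put
\[
\zeta_I:=c_I+i|I|,\qquad W_I:=\{E+iy:\ E\in I,\ |I|/2<y\le|I|\}.
\]
The tiles $W_I$ partition $\Lambda\times(0,1]$. When $I$ shrinks to a point $E\in I$, the points of $W_I$ tend to $E$ nontangentially.

\begin{definition}
Let $\cB$ covariantly assign to each vertex $x$ a collection $\cB_x$ of such intervals. For $z\in W_I$, let $\one_\cB(z)$ be the indicator of $\{x:I\in\cB_x\}$. Let $\cB^*$ be the set of energies that lie in infinitely many members of $\cB_o$, and put
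\[
m_\bullet(\cB):=\limsup_{y\to0}\frac y\pi\int_\Lambda\|\one_\cB(z)u_\bullet\|^2dE .
\]
\end{definition}

\begin{lemma}\label{bad}
{\rm(a)} Given $R$ and $\epsilon>0$, there is $\delta>0$ such that $\E|\cB^*|<\delta$ implies $\E\,m_\ac(\cB)<\epsilon$.

{\rm(b)} If there is a constant $L$ such that $\Im G(x,x;\zeta_I)\le L$ whenever $I\in\cB_x$, then $m_\s(\cB)=0$ almost surely.
\end{lemma}

The proof is in Appendix~\ref{app1}. The main result of this section identifies $B_\infty$ on the absolutely continuous subspace. The weights in \eqref{q} are familiar from the quantum ergodicity theorem of Anantharaman and Sabri \cite{AS} for large finite graphs.

\begin{theorem}\label{erg}
Let $B\in\cM$ satisfy $B(x,w)=B(w,x)$, and $B(x,w)=0$ when $\mathrm{dist}(x,w)>1$. Then $B_\infty P_\ac=q(H)P_\ac$, where $q$ is a bounded nonrandom function and
\begin{equation}\label{q}
q(E)\bar\rho(E)=\E\sum_xB(o,x)\rho(x,o;E).
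\end{equation}
\end{theorem}

\begin{proof}
By taking real and imaginary parts, we may assume that $B$ is real. Complex conjugation takes $\A_t(B)$ to $\A_{-t}(B)$, so $B_\infty$ is real and symmetric as well. It commutes with the spectral projections of $H$, hence with $P_\ac$. Define $\sigma$ by
\[
\langle\delta_x,f(H)B_\infty P_\ac\delta_w\rangle=\int f(E)\,\sigma(x,w;E)\,dE .
\]
For each edge $e=\{x,x'\}$, the block $\sigma_e$ is real symmetric, and almost everywhere
\begin{equation}\label{dom}
-\|B\|\rho_e\le\sigma_e\le\|B\|\rho_e .
\end{equation}
We claim that $\sigma_e$ is a scalar multiple of $\rho_e$.

Let $P$ be the indicator of the component of $x$ in $T\setminus e$. Then
\[
[P,H]=a_eS,\qquad S:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Since this commutator is trace class, Pearson's theorem \cite[Theorem XI.7]{RS3} shows that the strong limits $\Pi^\pm=\lim_{t\to\pm\infty}U_t^*PU_tP_\ac$ exist. These are the asymptotic projections of Davies and Simon \cite{DS}. They commute with $U_s$, so they are self-adjoint operators on $\Ran P_\ac$. For $\phi,\psi\in\Ran P_\ac$ and $s\to\pm\infty$,
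\[
\langle\Pi^\pm\phi,U_s^*BU_s\psi\rangle-\langle\phi,U_s^*BU_s\Pi^\pm\psi\rangle=\langle U_s\phi,[P,B]U_s\psi\rangle+o(1)=o(1),
\]
because $[P,B]$ has finite rank and $U_s\psi\to0$ weakly. Averaging in $s$, we see that $B_\infty$ commutes with both $\Pi^+$ and $\Pi^-$ on $\Ran P_\ac$. Also,
\[
\langle\phi,(\Pi^+-\Pi^-)\psi\rangle=-ia_e\lim_{t\to\infty}\int_{-t}^t\langle U_s\phi,SU_s\psi\rangle\,ds .
\]
Let $\Delta$ be a bounded Borel set on which $\tr\rho_e$ is bounded, and put $\psi_w=\one_\Delta(H)P_\ac\delta_w$. For $w,w'\in e$, Plancherel's theorem gives
\begin{align*}
\langle B_\infty\psi_w,(\Pi^+-\Pi^-)\psi_{w'}\rangle&=-2\pi ia_e\int_\Delta(\sigma_eS\rho_e)(w,w')\,dE,\\
\langle\psi_w,(\Pi^+-\Pi^-)B_\infty\psi_{w'}\rangle&=-2\pi ia_e\int_\Delta(\rho_eS\sigma_e)(w,w')\,dE .
\end{align*}
The left sides agree, so $\sigma_eS\rho_e=\rho_eS\sigma_e$ almost everywhere. This says that $\sigma_eS\rho_e$ is antisymmetric, hence equal to $cS$ for a scalar $c$. We also have $\rho_eS\rho_e=(\det\rho_e)S$. If $\det\rho_e\ne0$, it follows that $\sigma_e=c\rho_e/\det\rho_e$. If $\det\rho_e=0$, the claim follows from \eqref{dom}.

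By the claim and \eqref{pos}, for almost every $E\in\Sigma$ the ratio $\sigma(x,x)/\rho(x,x)$ is almost surely independent of $x$. By ergodicity it equals a nonrandom number $q(E)$, with $|q|\le\|B\|$. Off $\Sigma$, both $\rho$ and $\sigma$ vanish almost surely and we put $q=0$. Thus $\sigma(x,w)=q\rho(x,w)$ whenever $\mathrm{dist}(x,w)\le1$.

Now let $B'=(B_\infty-q(H))P_\ac$. Its matrix elements vanish at distance at most one, so $\tau(B_\infty B')=\tau(BB')=0$. Moreover,
\[
\tau(q(H)B')=\E\int q\,\big(\sigma(o,o)-q\rho(o,o)\big)\,dE=0 .
\]
Hence $\tau(B'^2)=0$, and the self-adjoint operator $B'$ is zero. Finally, \eqref{q} is the identity $\tau(B_\infty f(H)P_\ac)=\tau(Bf(H)P_\ac)$ for bounded Borel $f$.
\end{proof}

\section{Existence and Positivity of the Asymptotic Speed}\label{sec3}

Fix $d\in\N$, and let $\cE_d$ be the set of edges whose endpoints both have degree at most $d$. Let $X_d(x)$ be the number of edges of $\cE_d$ on the path from $o$ to $x$. Define $v_d$ by \eqref{speed} with the sum restricted to $\cE_d$. On the Bethe lattice one may take $d=K+1$, and then $X_d=X$ and $v_d=v$.

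For $e=\{x,x'\}$, let $\cJ_e$ be the $2\times2$ matrix with entries $\cJ_e(w,w')=ia_e(|w'|-|w|)$. The radial current is
\[
\cJ:=i[H,X_d]=\sum_{e\in\cE_d}\cJ_e,\qquad\|\cJ\|\le d .
\]
Integrating the Heisenberg equation for $\min(X_d,n)$ and letting $n\to\infty$, we find that $U_t$ preserves $D(X_d)$ and that on this domain
\begin{equation}\label{heis}
t^{-1}U_t^*X_dU_t=t^{-1}X_d+\A_t(\cJ).
\end{equation}

The first lemma removes the dependence of the current on the root.

\begin{lemma}\label{ident}
For $e=\{x,x'\}$, define the covariant symmetric matrix
\[
Z_e(z):=ia_e\begin{pmatrix}-2a_eG(x',x')&2a_eG(x,x')-1\\2a_eG(x,x')-1&-2a_eG(x,x)\end{pmatrix}.
\]
Then $\cJ_eu=Z_e(z)u$ for $u=G_z\delta_o$. Moreover, for almost every $E$,
\begin{equation}\label{land}
\Re\big(Z_e(E+i0)\rho_e(E)\big)(x,x)=\cT_e(E)/(2\pi).
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the indicator of the component of $x$ in $T\setminus e$. The $(x',o)$ entry of $G_zP-PG_z=G_z[P,H]G_z$ reads
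\[
P(o)u(x')=a_e\big(G(x,x')u(x')-G(x',x')u(x)\big).
\]
Since $|x'|-|x|=2P(o)-1$, this gives $(\cJ_eu)(x)=(Z_eu)(x)$. Exchanging $x$ and $x'$ gives the other component. The left side of \eqref{land} equals $2\pi a_e^2\big(\rho(x,x)\rho(x',x')-\rho(x,x')^2\big)$, so \eqref{land} follows from \eqref{det}.
\end{proof}

The lemma concerns $u$, whereas we need estimates on $u_\ac$ and $u_\s$ separately. As $y\to0$, the function $h_\ac(\cdot+iy)$ converges in $L^1(\R)$ and $h_\s(\cdot+iy)\to0$ almost everywhere. Therefore
\begin{equation}\label{sep}
\lim_{y\to0}\,y\int_\R\min(\|u_\ac\|,\|u_\s\|)^2dE=0 .
\end{equation}
If bounded operators $B_0,\ldots,B_l$ satisfy $\|B_0u\|\le\sum_{j\ge1}\|B_ju\|$, then
\begin{equation}\label{transfer}
\|B_0u_\bullet\|\le\sum_{j\ge1}\|B_ju_\bullet\|+\min(\|u_\ac\|,\|u_\s\|)\sum_{j\ge0}\|B_j\| .
\end{equation}
This is trivial when $u_\bullet$ is the shorter of the two vectors, and otherwise follows from the triangle inequality.

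\begin{lemma}\label{aclem}
Almost surely, $\A_t(\cJ)P_\ac\to v_d(H)P_\ac$ strongly as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $\psi=P_\ac\delta_o$ and fix $\epsilon>0$. Choose an integer $R\ge1/\epsilon$ with $\E\mu_\ac(\R\setminus\Lambda)<\epsilon^2$. Two further parameters, first $M\geq1$ and then $k\in\N$, will be taken large. Define
\[
\theta_e(z):=\min\big(1,M/\|Z_e(z)\|\big),\qquad Z_e^M:=\theta_eZ_e,\qquad Z^M:=\sum_{e\in\cE_d}Z_e^M .
\]
For fixed $z$, the operator $Z^M(z)$ has norm at most $dM$ and satisfies the hypotheses of Theorem~\ref{erg}. In this proof $I$ runs over the dyadic intervals of length $2^{-k}$ in $\Lambda$. We freeze $Z^M$ on each wave packet $\one_I(H)\psi$ by setting
\[
\widetilde Z:=\sum_IZ^M(\zeta_I)\one_I(H).
\]

We first compare $\widetilde Z$ with $\cJ$. Let $\cB'_x$ consist of the intervals $J$ such that $\|Z_e(z)\|>M$ for some $z\in W_J$ and some $e\ni x$. Let $\cB''_x$ consist of the intervals $J$ that lie in some $I$ and satisfy $\|Z_e^M(z)-Z_e^M(\zeta_I)\|>\epsilon$ for some $z\in W_J$ and some $e\ni x$. Up to null sets,
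\begin{align*}
(\cB')^*&\subset\Big\{E\in\Lambda:\max_{e\ni o}\|Z_e(E+i0)\|\ge M\Big\},\\
(\cB'')^*&\subset\bigcup_I\Big\{E\in I:\max_{e\ni o}\|Z^M_e(E+i0)-Z_e^M(\zeta_I)\|\ge\epsilon\Big\}.
\end{align*}
Since nontangential limits exist, $\E|(\cB')^*|\to0$ as $M\to\infty$, and $\E|(\cB'')^*|\to0$ as $k\to\infty$ for fixed $M$. By Lemma~\ref{bad}(a), for all large $M$ and then all large $k$,
\begin{equation}\label{small}
\E\,m_\ac(\cB')+M^2\,\E\,m_\ac(\cB'')<\epsilon^2 .
\end{equation}

Let $E\in I$ and $y\le2^{-k}$. Lemma~\ref{ident} gives
\[
\big(\cJ_e-Z_e^M(\zeta_I)\big)u=(1-\theta_e(z))\cJ_eu+\big(Z_e^M(z)-Z_e^M(\zeta_I)\big)u .
\]
The first term vanishes unless $\one_{\cB'}(z)=1$ at both endpoints of $e$. The matrix in the second term has norm at most $2M$, and at most $\epsilon$ unless $\one_{\cB''}(z)=1$ at both endpoints. Each vertex lies on at most $d$ edges of $\cE_d$, so
\begin{equation}\label{freeze}
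\|(\cJ-Z^M(\zeta_I))u\|\lesssim_d\epsilon\|u\|+\|\one_{\cB'}(z)u\|+M\|\one_{\cB''}(z)u\| .
\end{equation}
Since $\mu_\ac$ has no atoms, for each $I$ we also have
\[
\frac y\pi\int_\R\|(\one_I(H)-\one_I(E))u_\ac\|^2dE=\iint\frac{y\,|\one_I(\lambda)-\one_I(E)|}{\pi|\lambda-z|^2}\,dE\,d\mu_\ac(\lambda)\to0 .
\]
In the limit $y\to0$ we may thus replace $\widetilde Zu_\ac$ by $Z^M(\zeta_I)u_\ac$ for $E\in I$, and by zero for $E\notin\Lambda$. Combining \eqref{freeze} with \eqref{sep} and \eqref{transfer}, we obtain
\begin{multline*}
\limsup_{y\to0}\frac y\pi\int_\R\|(\cJ-\widetilde Z)u_\ac\|^2dE\\
\lesssim_d\epsilon^2+\mu_\ac(\R\setminus\Lambda)+m_\ac(\cB')+M^2m_\ac(\cB'').
\end{multline*}
By Cauchy--Schwarz and \eqref{pars} with $y=1/(2t)$, the same bound holds for $\limsup_{t\to\infty}\|\A_t(\cJ-\widetilde Z)\psi\|^2$.

Next, apply Lemma~\ref{lance} and Theorem~\ref{erg} to each of the finitely many operators $Z^M(\zeta_I)$. Almost surely $\A_t(\widetilde Z)\psi\to q_\epsilon(H)\psi$, where $q_\epsilon=0$ off $\Lambda$ and
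\[
q_\epsilon(E)\bar\rho(E)=\E\sum_{e\ni o,\,e\in\cE_d}\big(Z_e^M(\zeta_I)\rho_e(E)\big)(o,o),\qquad E\in I .
\]
In view of \eqref{small},
\begin{equation}\label{approx}
\E\limsup_{t\to\infty}\|\A_t(\cJ)\psi-q_\epsilon(H)\psi\|^2\lesssim_d\epsilon^2 .
\end{equation}
Since $\int\tr\rho_e\,dE\le2$, dominated convergence and \eqref{land} show that, as $k\to\infty$,
\[
\bar\rho\,\Re q_\epsilon\longrightarrow\frac1{2\pi}\,\E\sum_{e\ni o,\,e\in\cE_d}\theta_e(E+i0)\cT_e(E)\quad\text{in }L^1(\Lambda).
\]
The right side increases to $v_d\bar\rho$ as $M\to\infty$. We may therefore choose $M$ and $k$ so that, in addition to \eqref{small},
\begin{equation}\label{real}
\int_\Lambda|\Re q_\epsilon-v_d|\,\bar\rho\,dE<\epsilon .
\end{equation}

Now let $\epsilon\to0$. For nonrandom $f$ we have $\E\|f(H)\psi\|^2=\int|f|^2\bar\rho\,dE$. By \eqref{approx}, the functions $q_\epsilon$ are Cauchy in $L^2(\bar\rho\,dE)$, and their limit $q$ satisfies $\A_t(\cJ)\psi\to q(H)\psi$ almost surely. By \eqref{real}, $\Re q=v_d$ almost everywhere on $\Sigma$.

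Moving the root to $x$ changes $X_d$ by at most $|x|$, so by \eqref{heis} it changes $\A_t(\cJ)$ by at most $2|x|/t$ in norm. The root principle then gives $\A_t(\cJ)P_\ac\delta_x\to q(H)P_\ac\delta_x$ for all $x$, almost surely. As $\|\A_t(\cJ)\|\le d$, the closed operator $q(H)P_\ac$ is bounded and is the strong limit of $\A_t(\cJ)P_\ac$. It is also the strong limit of the self-adjoint operators $P_\ac\A_t(\cJ)P_\ac$. Hence it is self-adjoint and equals $v_d(H)P_\ac$.
\end{proof}

On the singular subspace, the current is small because the diagonal Green function is large.

\begin{lemma}\label{slem}
Let $\psi=P_\s\delta_o$. Almost surely, $\langle U_t\psi,\min(1,X_d/t)U_t\psi\rangle\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $e=\{x,x'\}$ with $|x'|=|x|+1$. Let $T'$ be the component of $x'$ in $T\setminus e$, and let $H'$ be the restriction of $H$ to $T'$. On $T'$ we have $u=-a_eu(x)(H'-z)^{-1}\delta_{x'}$, so
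\begin{equation}\label{flux}
y\|\one_{T'}u\|^2=a_e^2\,\gamma_{x\to x'}|u(x)|^2\le|u(x)|\,|u(x')| .
\end{equation}
Fix $R,L\in\N$, and let $\cB_x=\{I:\Im G(x,x;\zeta_I)\le L\}$. If $z\in W_I$ and $I\notin\cB_x$, then Harnack's inequality gives $\Im G(x,x;z)\gtrsim L$. In that case \eqref{rec} implies
\[
\sum_{x'\sim x}a_{xx'}^2\gamma_{x\to x'}\le|G(x,x;z)|^{-1}\lesssim L^{-1}.
\]
Sum \eqref{flux} over $e\in\cE_d$. Use the last bound when $I\notin\cB_x$, and the inequality in \eqref{flux} otherwise. With $f_y:=\min(1,yX_d)$, this gives
\[
\|f_y^{1/2}u\|^2\le y\sum_xX_d(x)|u(x)|^2\lesssim_dL^{-1}\|u\|^2+L\|\one_\cB(z)u\|^2
\]
for $E\in\Lambda$ and $y\le1$. By \eqref{sep}, \eqref{transfer} and Lemma~\ref{bad}(b), almost surely
\[
\limsup_{y\to0}\frac y\pi\int_\R\|f_y^{1/2}u_\s\|^2dE\lesssim_dL^{-1}+\mu_\s\big(\R\setminus(-R,R)\big).
\]
Let $L,R\to\infty$. By \eqref{pars}, the nonnegative functions $F_y(r):=\|f_y^{1/2}U_{r/y}\psi\|^2$ satisfy $\int_0^\infty e^{-2r}F_y(r)\,dr\to0$ as $y\to0$. They are $d$-Lipschitz, because $\|[H,f_y]\|\le dy$. Hence $F_y(1)\to0$, which is the assertion with $t=1/y$.
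\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Strong resolvent convergence implies strong convergence of all bounded continuous functions \cite[Theorem VIII.20]{RS1}. It is therefore enough to treat $g(\lambda)=(\lambda-\zeta)^{-1}$ with $\zeta=\pm i$. For this function,
\begin{equation}\label{lip}
|g(\lambda)-g(\lambda')|^2\le4\min(1,|\lambda-\lambda'|).
\end{equation}

Put $Q_d=v_d(H)P_\ac$ and $\psi=g(Q_d)P_\ac\delta_o$. For finitely supported $\phi$, \eqref{heis} gives
\[
(t^{-1}U_t^*X_dU_t-\zeta)\phi-P_\ac\delta_o=(\A_t(\cJ)-\zeta)(\phi-\psi)+(\A_t(\cJ)-Q_d)\psi+t^{-1}X_d\phi .
\]
Apply the contraction $U_t^*g(X_d/t)U_t$ and use Lemma~\ref{aclem}. Letting $t\to\infty$ and then $\phi\to\psi$, we get $U_t^*g(X_d/t)U_tP_\ac\delta_o\to\psi$. By Lemma~\ref{slem} and \eqref{lip}, $U_t^*g(X_d/t)U_tP_\s\delta_o\to g(0)P_\s\delta_o$. Altogether, almost surely
\[
U_t^*g(X_d/t)U_t\delta_o\to g(Q_d)\delta_o .
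\]

To pass from $X_d$ to $X$, use \eqref{lip} and Lemma~\ref{degree} below. They give
\[
\E\limsup_{t\to\infty}\|U_t^*g(X/t)U_t\delta_o-g(Q)\delta_o\|^2\lesssim\sqrt{\eta_d}+\int|g(v_d)-g(v)|^2\bar\rho\,dE,
\]
where $\eta_d\to0$. Since $v_d\uparrow v$, the left side is zero. Moving the root changes $g(X/t)$ by $O(1/t)$ in norm, so the root principle gives convergence on every $\delta_x$. This proves \eqref{limit}.

We turn to positivity. Take $E\in\Sigma$ outside the null sets excluded at the start of Section~\ref{sec2}, and suppose that $v(E)=0$. Then almost surely $\cT_e(E)=0$ for every edge. By \eqref{trans} and \eqref{pos}, exactly one of $\gamma_{x\to x'}$ and $\gamma_{x'\to x}$ is positive. Orient the edge from $x$ to $x'$ if it is the first.

If $\gamma_{x\to w}>0$, then \eqref{rec} shows that $\gamma_{x'\to x}>0$ for every other neighbor $x'$ of $x$. So each vertex has at most one outgoing edge. By \eqref{mtp}, the mean numbers of incoming and outgoing edges at $o$ are equal, and therefore $\E\deg o\le2$.

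Thus $\E\deg o>2$ forces $v>0$ almost everywhere on $\Sigma$. Finally, $\E\mu_\ac(\R\setminus\Sigma)=0$, so the root principle gives $P_\ac=\one_\Sigma(H)P_\ac$ almost surely. Hence $\ker Q=\Ran P_\s$.
\end{proof}

For bounded degrees, a propagation bound allows unbounded functions $g$.

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $d=K+1$, so that $\|Q\|\le d$ by Lemma~\ref{aclem}. Expand $U_t$ in a Dyson series around $e^{-itV}$. The $k$th term has norm at most $(dt)^k/k!$ and moves supports by at most $k$. Hence
\[
\|\one_{\{w:\,\mathrm{dist}(w,x)\ge n\}}U_t\delta_x\|\le\sum_{k\ge n}\frac{(dt)^k}{k!}\le2^{1-n},\qquad n\ge6dt .
\]
It follows that, for finitely supported $\psi$, \eqref{limit} extends to continuous $g$ of polynomial growth. The choice $g(\lambda)=|\lambda|^p$ gives the moments.

The choice $g(\lambda)=\lambda$, together with \eqref{heis} and $\|\A_t(\cJ)\|\le d$, shows that $\A_t(\cJ)\to Q$ strongly. A second use of \eqref{heis} gives the limit on all of $D(X)$. Since $K+1>2$, the limit vanishes exactly when $P_\ac\psi=0$.

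The two sides of an edge carry independent potentials, and \eqref{block} gives $G(o,o)=\Gamma_1/(1-\Gamma_1\Gamma_2)$. Thus \eqref{speed} takes the stated form.
\end{proof}

\begin{remark}
On the absolutely continuous subspace, \eqref{limit} also holds for the Anderson model on the rooted tree with branching number $K$, with the same $v$. That tree is obtained by deleting one edge of the Bethe lattice, a perturbation of rank two. The Kato--Rosenblum wave operator intertwines the two Hamiltonians and carries \eqref{limit} over.
\end{remark}

\section{Appendix}

\subsection{A localized estimate and the proof of Lemma~\ref{bad}}\label{app1}

The next lemma plays the part of the estimates on arcs in \cite{DY}. Given $\cB$ and $r\in\N$, let $\cI_x^r$ consist of the maximal intervals among the members of $\cB_x$ of length at most $2^{-r}$. These intervals are disjoint. This is the usual Calder\'on--Zygmund stopping time.

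\begin{lemma}\label{local}
For every $r\in\N$,
\[
\E\,m_\bullet(\cB)\lesssim\Big(\E\sum_{I\in\cI_o^r}|I|\,h_\bullet(\zeta_I)\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The operator $\omega_I:=|I|G_{\zeta_I}P_\bullet$ extracts a wave packet with energies near $I$. Put
\[
N_I:=\omega_I^*\,\one_{\{x:\,I\in\cI_x^r\}}\,\omega_I\in\cM .
\]
Since $\tau$ is a trace and $\omega_I$ is normal,
\[
\eta:=\sum_I\tau(N_I)=\E\sum_{I\in\cI_o^r}\|\omega_I\delta_o\|^2=\E\sum_{I\in\cI_o^r}|I|\,h_\bullet(\zeta_I).
\]
We may assume that $\eta<\infty$. Let $N[\cdot]$ and $\phi$ be given by Lemma~\ref{max}. For $y\le2^{-r}$, consider the nonnegative quadratic form
\[
\mathcal F_y[\psi]:=\frac y\pi\int_\Lambda\|\one_\cB(z)G_zP_\bullet\psi\|^2dE\le\|\psi\|^2 .
\]
If $\one_\cB(z)$ equals one at $x$, then $E$ lies in some $I\in\cI_x^r$ with $|I|\ge y$. For this interval $|z-\zeta_I|\le2|I|$, and the identity $G_z=G_{\zeta_I}+(z-\zeta_I)G_{\zeta_I}G_z$ gives
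\[
|(G_zP_\bullet\phi)(x)|^2\le2|I|^{-2}|(\omega_I\phi)(x)|^2+8|(\omega_IG_z\phi)(x)|^2 .
\]
Multiply by $y/\pi$, integrate over $E\in I$, and sum over $x$ and over $I\in\cI_x^r$ with $|I|\ge y$. The result is
\[
\mathcal F_y[\phi]\le\frac2\pi N[\phi]+\frac{8y}\pi\int_\R N[G_z\phi]\,dE\lesssim\sqrt\eta .
\]
Hence $\mathcal F_y[\delta_o]\lesssim\sqrt\eta+\|\phi-\delta_o\|^2$ for all $y\le2^{-r}$. Take the upper limit in $y$ and then the expectation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bad}]
(a) Given $L>0$, enlarge each $\cB_x$ by all $I$ with $h_{\ac,x}(\zeta_I)>L$. This can only increase $m_\ac$. Form $\cI_o^r$ from the enlarged collection, and let $O_r$ be the union of its members. Write $h=h_\ac$. The sets $O_r$ decrease to a set $O$ which, up to a null set, lies in $\cB^*\cup\{E:h(E+i0)\ge L\}$. Here $\cB^*$ refers to the original collection.

If $I\in\cI_o^r$ and $|I|<2^{-r}$, then the dyadic parent of $I$ is not in the enlarged collection. Harnack's inequality then gives $h(\zeta_I)\lesssim L$. If $|I|=2^{-r}$, it gives $h(\zeta_I)\lesssim h(E+i2^{-r})$ for $E\in I$. Therefore
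\[
\sum_{I\in\cI_o^r}|I|\,h(\zeta_I)\lesssim\int_{O_r}\big(L+h(E+i2^{-r})\big)\,dE .
\]
The integral is at most $2RL+\pi$. As $r\to\infty$, it converges to
\[
\int_O\big(L+h(E+i0)\big)\,dE\le2L|\cB^*|+2\int_{\{h(E+i0)\ge L\}}h(E+i0)\,dE .
\]
By Lemma~\ref{local} and dominated convergence,
\[
\big(\E\,m_\ac(\cB)\big)^2\lesssim L\,\E|\cB^*|+\E\int_{\{h(E+i0)\ge L\}}h(E+i0)\,dE .
\]
The last term does not depend on $\cB$ and tends to zero as $L\to\infty$. Choose first $L$ and then $\delta$.

(b) The function $\sum_{I\in\cI_o^r}h_\s(\zeta_I)\one_I(E)$ is supported in $\Lambda$ and bounded by $L$, since $h_\s\le\Im G(o,o)$. It tends to zero for almost every $E$ as $r\to\infty$, because the Poisson integral of a singular measure has nontangential limit zero almost everywhere. Its expected integral therefore tends to zero, and Lemma~\ref{local} gives $\E\,m_\s(\cB)=0$.
\end{proof}

\subsection{Vertices of large degree}\label{app2}

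This subsection is needed only when the degrees are unbounded. Let $\nu(x)$ be the number of edges at $x$ that are not in $\cE_d$, and put $\eta_d=\E\nu(o)$. Since $\E\deg o<\infty$, we have $\eta_d\to0$ as $d\to\infty$.

\begin{lemma}\label{degree}
Let $f_t=\min(1,(X-X_d)/t)$. Then
\[
\E\limsup_{t\to\infty}\langle U_t\delta_o,f_tU_t\delta_o\rangle\lesssim\sqrt{\eta_d}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{max} with $N_j=\one_{\{\nu\ge j\}}$, so that $N[\psi]=\sum_x\nu(x)|\psi(x)|^2$ and $\eta=\eta_d$. Let $\phi$ be the resulting vector. Define $f_{t,r}$ in the same way as $f_t$, but counting only edges within distance $r$ of the root. Then $[H,f_{t,r}]$ has finite rank, and
\[
|\langle\psi,[H,f_{t,r}]\psi\rangle|\le\frac2t\sum_{\{x,x'\}\notin\cE_d}|\psi(x)|\,|\psi(x')|\le\frac{N[\psi]}t ,
\]
where the sum is over edges. Integrating the Heisenberg equation and letting $r\to\infty$, we get
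\[
\langle U_t\phi,f_tU_t\phi\rangle\le\langle\phi,f_t\phi\rangle+\frac1t\int_0^tN[U_s\phi]\,ds .
\]
The first term on the right tends to zero, and the second is $\lesssim\sqrt{\eta_d}$. Since $0\le f_t\le1$ and $\E\|\phi-\delta_o\|^2\lesssim\sqrt{\eta_d}$, the lemma follows.
\end{proof}

\end{document}
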